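\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\fib}{\operatorname{fib}}
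\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\mus}{\mu_{\mathrm{Sect}}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
\newcommand{\viii}{\textup{\textsf{(iii)}}\ }

\begin{document}
\title{Gaiotto's Lagrangian subvarieties via the Liouville form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Hamiltonian $G$-variety with a commuting action of the
multiplicative group under which the symplectic form has positive weight.
Extending a construction of Gaiotto, Ginzburg and Rozenblyum attached to $M$ a
derived Lagrangian in $T^*\Bun_G$. We give a short proof of their theorem. The
moment map of $M$ is the contraction of an invariant 1-form with the
infinitesimal action, and this identity alone trivializes the pull-back of the
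Liouville form of $T^*\Bun_G$. Nondegeneracy is then checked for one
$G$-bundle at a time, where it is Serre duality.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Statement of the result}

All stacks in this note are derived Artin stacks, locally of finite
presentation over $\C$, and all functors are derived. The tangent and cotangent
complexes are denoted by $\TT$ and $\LL$. Let $\X$ be a smooth connected
projective curve, $K$ its canonical bundle, and
$\int:\Gamma(\X,K)\to\C[-1]$ the trace map. For a stack $\Y$ over $\X$, we
write $\Sect(\Y)$ for its stack of sections.

Let $G$ be a reductive group with Lie algebra $\g$, and let $\Bun_G$ be the
stack of $G$-bundles on $\X$. The cotangent stack $T^*\Bun_G$ carries the
Liouville 1-form $\la$ and the symplectic form $\om=d\la$. Serre duality
identifies it with the stack of Higgs bundles, that is, of pairs formed by a
$G$-bundle $P$ and a map $\g_P\to K$ from its adjoint bundle. Write
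$T^*\Bun_G^{reg}$ for the locus of Higgs bundles with only central
automorphisms.

Let $(M,\om_M)$ be a smooth symplectic variety with an action of $G\times\Gm$.
We assume that $G$ preserves $\om_M$, with an equivariant moment map
$\mu:M\to\g^*$, and that $\om_M$ and $\mu$ have weight $\ell\geq1$:
\[
t^*\om_M=t^\ell\,\om_M,\qquad t^*\mu=t^\ell\mu,\qquad t\in\Gm .
\]
Fix a line bundle $\cl$ on $\X$ with $\cl^{\otimes\ell}\cong K$. Let
$M_\cl\to\X$ be the associated bundle with fiber $M$, normalized so that
$\mathbb{A}^1_\cl=\cl$ for the dilation action on $\mathbb{A}^1$. The stack
$\Sect(M_\cl/G)$ parametrizes pairs $(P,s)$, where $P$ is a $G$-bundle and $s$
is a section of the bundle $M_P:=(P\times_\X M_\cl)/G$. It inherits a
$\Gm$-action from $M$. Since $\mu$ has weight $\ell$, it turns $s$ into a Higgs
field, and we get a morphism
\begin{equation}\label{e:mu}
\mus:\ \Sect(M_\cl/G)\longrightarrow T^*\Bun_G,\qquad
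(P,s)\mapsto(P,\mu(s)).
\end{equation}

\begin{thm}\label{t:main}
\vi The 1-form $\mus^*\la$ has a canonical nullhomotopy $h$, of weight $\ell$.

\vii The nullhomotopy $dh$ of $\mus^*\om$ is a Lagrangian structure of weight
$\ell$ on the map $\mus$.

\viii The ordinary differential forms $\mus^*\la$ and $\mus^*\om$ vanish on
every non-derived scheme mapping to $\Sect(M_\cl/G)$. In particular, they vanish
on the preimage of $T^*\Bun_G^{reg}$.
\end{thm}

For a symplectic representation $M$, the construction and its Lagrangian
property go back to Gaiotto \cite{Ga}. The general statement is due to Ginzburg
and Rozenblyum \cite[Theorems 1.3 and 4.4]{GR}, who deduce it from a twisted
form of the AKSZ theorems of \cite{PTVV} and \cite{Ca1}. Direct proofs of
isotropy were given by Hitchin \cite{Hi} and Branco \cite{Br} for
representations, and by Li \cite{Li} for $\ell=2$ and $G$ semisimple and simply
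connected. They do not produce the Lagrangian structure. The work closest to
ours is that of Khan, Kinjo, Park and Safronov \cite[Remark 5.3]{KKPS}. They
recover the Lagrangian, for $\ell=2$ and in exact form, from a relative
$(-1)$-shifted symplectic structure on $\Sect(M_\cl/G)\to\Bun_G$ and the general
theory of moment maps of such structures. We compare the arguments in
\S\ref{s:comments}.

Our purpose is to prove the whole theorem without these general theories. The
idea is already visible on tangent vectors. One has $\mu=\theta\circ a$, where
$\theta$ is an invariant primitive of $\om_M$ and $a$ is the infinitesimal
action. Take a first order deformation of $(P,s)$, and let
$\dot P\in H^1(\X,\g_P)$ be the underlying deformation of $P$. The class
$a(\dot P)\in H^1(\X,s^*T_{M_P/\X})$ is the obstruction to extending $s$ along
$\dot P$, so it is zero. Hence the value of $\mus^*\la$ on our deformation is
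\begin{equation}\label{e:idea}
\tint\mu(\dot P)=\tint\theta\big(a(\dot P)\big)=0 .
\end{equation}
The nullhomotopy $h$ comes from the same computation, made with tangent
complexes in place of their cohomology.

Besides the definitions and Serre duality, we use two facts, both of which
already underlie the formulation of the theorem. One is the symplectic structure
on a cotangent stack, with its Lagrangian fibers (Theorem \ref{t:cot}). The
other is the formula \eqref{e:tangent} for the tangent complex of a stack of
sections.

\section{Lagrangians in a cotangent stack}\label{s:cot}

We recall some terminology from \cite{PTVV}. An $n$-shifted $i$-form on a stack
$Y$ is a section of $\wedge^i\LL_Y[n]$. Such forms make up a space $\A^i(Y,n)$,
and there is also a space $\A^{i,cl}(Y,n)$ of closed forms. These spaces, and
the de Rham differential
\[
d:\ \A^1(Y,n)\to\A^{2,cl}(Y,n),
\]
are defined for affine derived schemes and extended to stacks by taking the
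limit over all affine $S\to Y$. Two nullhomotopies of the same $n$-shifted form
make a loop at zero, that is, an $(n-1)$-shifted form, which we call their
\emph{difference}. The map $d$ commutes with pull-backs and with differences.

Suppose $\Gm$ acts on $Y$, and let $\C(\ell)$ be the character $t\mapsto t^\ell$.
A section of weight $\ell$ of an equivariant sheaf $\mathcal{F}$ means an
equivariant section of $\mathcal{F}\otimes\C(\ell)$. The de Rham complex of $Y$
is graded by weights, and $d$ preserves them.

Let $V$ be a perfect complex with a nondegenerate 2-form, and let $W\to V$ be a
map of perfect complexes. Put $W^\perp=\fib(V\cong V^\vee\to W^\vee)$. A
nullhomotopy of the restriction of the form to $W$ gives a map
$c_W:W\to W^\perp$ over $V$. The nullhomotopy is called \emph{nondegenerate} if
$c_W$ is an isomorphism.

\begin{defn}
\vi Let $(Y,\om)$ be a 0-shifted symplectic stack. A \emph{Lagrangian structure}
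on $f:Z\to Y$ is a nullhomotopy of $f^*\om$ in $\A^{2,cl}(Z,0)$ that is
nondegenerate for the map $\TT_Z\to f^*\TT_Y$.

\vii Let $Y$ be a cotangent stack and let $\Gm$ act on $Z$. The structure
\emph{has weight $\ell$} if $f$ intertwines the action of $t\in\Gm$ with
dilation by $t^\ell$, and the nullhomotopy is given in the space of closed
2-forms of weight $\ell$; see \cite[\S3]{GR}.
\end{defn}

By Nakayama's lemma, nondegeneracy can be tested at the $\C$-points of $Z$. The
following piece of linear algebra is the proof of \cite[Theorem 2.9]{PTVV}, read
in both directions.

\begin{lem}\label{l:linear}
Let $W\to V$ and $U\to V$ be maps of perfect complexes, each with a nullhomotopy
of the restricted form. The difference of these nullhomotopies is a
nondegenerate $(-1)$-shifted 2-form on $I=W\times_VU$ if and only if both
nullhomotopies are nondegenerate.
\end{lem}

\begin{proof}
The dual of the fiber sequence $I\to W\oplus U\to V$ gives an isomorphism
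\[
W^\perp\times_VU^\perp\ =\ \fib(V^\vee\to W^\vee\oplus U^\vee)\ \cong\
I^\vee[-1].
\]
It takes a vector of $V$, with nullhomotopies of its images in $W^\vee$ and
$U^\vee$, to the difference of the two resulting nullhomotopies in $I^\vee$.
Therefore the map $I\to I^\vee[-1]$ defined by our $(-1)$-shifted form is
$c_W\times_Vc_U$. Fibers commute with fiber products, so the fiber of this map
is $\fib(c_W)\oplus\fib(c_U)$.
\end{proof}

Now let $B$ be a stack. A map $f:Z\to T^*B$ consists of a map $p:Z\to B$ and a
section $\phi$ of $p^*\LL_B$. By the definition of the Liouville form, $f^*\la$
is the image of $\phi$ under $p^*\LL_B\to\LL_Z$. For $b\in B(\C)$, let $F_b$ be
the fiber of $T^*B$ over $b$. The map $F_b\to B$ factors through $\pt$, and
$\LL_{\pt}=0$. This gives a nullhomotopy $\nu$ of $\la|_{F_b}$. The following is
\cite[Theorem 2.2]{Ca2}, restricted to one fiber.

\begin{thm}\label{t:cot}
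The form $\om=d\la$ on $T^*B$ is symplectic, and $d\nu$ is a Lagrangian
structure on $F_b\to T^*B$ for every $b\in B(\C)$.
\end{thm}

For a map $p:Z\to B$ we have
\begin{equation}\label{e:fib}
\LL_{Z/B}[-1]=\fib(p^*\LL_B\to\LL_Z).
\end{equation}
So a section $\Theta$ of $\LL_{Z/B}[-1]$ is the same as a pair $(f,h)$, where
$f:Z\to T^*B$ is a lift of $p$ and $h$ is a nullhomotopy of $f^*\la$. The
section $\phi$ that defines $f$ is the image of $\Theta$ in $p^*\LL_B$. On a
fiber $Z_b=Z\times_B\{b\}$, the section $\Theta$ restricts to a $(-1)$-shifted
1-form $\Theta_b$.

\begin{prop}\label{p:crit}
If the 2-form $d\Theta_b$ is nondegenerate for every $b\in B(\C)$, then $dh$ is
a Lagrangian structure on $f$. If $\Gm$ acts on $Z$ over $B$ and $\Theta$ has
weight $\ell$, then so do $h$ and $dh$.
\end{prop}

\begin{proof}
Consider the Cartesian squares on the left below. The outer rectangle induces
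the square of sheaves on $Z_b$ shown on the right.
\[
\vcenter{\xymatrix{
Z_b\ar[r]\ar[d] & F_b\ar[r]\ar[d] & \pt\ar[d]^b\\
Z\ar[r]^-f & T^*B\ar[r] & B
}}
\qquad\qquad
\vcenter{\xymatrix{
p^*\LL_B|_{Z_b}\ar[r]\ar[d] & \LL_Z|_{Z_b}\ar[d]\\
0\ar[r] & \LL_{Z_b}
}}
\]
The homotopy that makes the latter square commute, applied to $\phi$, is the
pull-back of $\nu$. The induced map on fibers of the rows is the restriction
isomorphism $\LL_{Z/B}[-1]|_{Z_b}\cong\LL_{Z_b}[-1]$. Thus $\Theta_b$ is the
difference of the nullhomotopies $h$ and $\nu$ of $\la|_{Z_b}$. It follows that
$d\Theta_b$ is the difference of $dh$ and $d\nu$.

Let $z\in Z(\C)$ and $b=p(z)$. Apply Lemma \ref{l:linear} to the tangent
complexes
\[
W=\TT_{Z,z},\qquad V=\TT_{T^*B,f(z)},\qquad U=\TT_{F_b,f(z)},\qquad
I=\TT_{Z_b,z},
\]
with the nullhomotopies $dh$ and $d\nu$. Their difference is nondegenerate by
assumption, so $dh$ is nondegenerate at $z$. The claim about weights holds
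because \eqref{e:fib} is $\Gm$-equivariant and $d$ preserves weights.
\end{proof}

\section{The primitive and its twists}\label{s:twist}

For $\xi\in\g$, let $a(\xi)$ be the corresponding vector field on $M$, and put
$\mu_\xi=\langle\mu,\xi\rangle$. Our sign convention is
$d\mu_\xi=-i_{a(\xi)}\om_M$. Let $\eu$ be the vector field of the
$\Gm$-action. The 1-form
\[
\theta=\tfrac1\ell\, i_{\eu}\om_M
\]
is $G$-invariant and has weight $\ell$. It satisfies
\begin{equation}\label{e:theta}
d\theta=\om_M,\qquad \theta(a(\xi))=\mu_\xi .
\end{equation}
The first equation is Cartan's formula. For the second, we compute
$\ell\mu_\xi=i_{\eu}d\mu_\xi=\om_M(\eu,a(\xi))=\ell\,\theta(a(\xi))$.

The transition functions of $M_\cl$ multiply a form of weight $\ell$ by the
transition functions of $\cl^{\otimes\ell}=K$. So $\theta$ and $\om_M$ define
$G$-invariant $K$-valued relative forms on $M_\cl\to\X$. For a $G$-bundle $P$,
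these descend to $K$-valued relative forms $\theta_P$ and $\om_P$ on
$M_P\to\X$. The relative de Rham differential is $\oo_\X$-linear, so it acts on
$K$-valued forms, and $d\theta_P=\om_P$.

We need the standard description of tangent complexes of stacks of sections,
see \cite[\S5.1]{HP}. Let $\Y\to\X$ be smooth and of finite type, with affine
diagonal. Then $\Sect(\Y)$ is a stack in our sense. Write $q$ for any projection
along $\X$, and $\ev:\Sect(\Y)\times\X\to\Y$ for the evaluation map. The
differential $q^*\TT_{\Sect(\Y)}\to\ev^*\TT_{\Y/\X}$ of $\ev$ induces, by
adjunction, an isomorphism
\begin{equation}\label{e:tangent}
\TT_{\Sect(\Y)}\ \cong\ q_*\ev^*\TT_{\Y/\X},
\end{equation}
which is natural in $\Y$.

Fix a $G$-bundle $P$, and put $E_P=\ev^*T_{M_P/\X}$, a vector bundle on
$\Sect(M_P)\times\X$. By \eqref{e:tangent}, the composite
\[
\Theta_P:\ q_*E_P\xrightarrow{\ q_*\theta_P\ }q_*K\xrightarrow{\ \int\ }\oo[-1]
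\]
is a $(-1)$-shifted 1-form on $\Sect(M_P)$.

\begin{lem}\label{l:serre}
The 2-form $d\Theta_P$ on $\Sect(M_P)$ is nondegenerate.
\end{lem}

\begin{proof}
We integrate forms over $\X$, as in \cite[\S2.1]{PTVV}. Let $\alpha$ be a
$K$-valued relative $i$-form on $M_P$. A map $S\to\Sect(M_P)$ from an affine
derived scheme is a map $s:S\times\X\to M_P$ over $\X$. The pull-back
$s^*\alpha$ lies in
\[
\Gamma(S\times\X,\ \wedge^i\LL_{S\times\X/\X}\otimes K)\ =\
\Gamma(S,\wedge^i\LL_S)\otimes\Gamma(\X,K).
\]
Applying $1\otimes\int$ gives a $(-1)$-shifted $i$-form on $S$, functorially in
$S$. This defines a form $\int\alpha$ on $\Sect(M_P)$. Pull-back commutes with
the relative de Rham differential, and on $S\times\X$ that differential is
$d_S\otimes1$. Hence $d\int\alpha=\int d\alpha$ as $(i+1)$-forms.

Under \eqref{e:tangent}, the differential of $\ev$ is the counit
$q^*q_*E_P\to E_P$. So $\int\alpha$ is the composite
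\[
\wedge^iq_*E_P\longrightarrow q_*(\wedge^iE_P)\xrightarrow{\ q_*\alpha\ }q_*K
\xrightarrow{\ \int\ }\oo[-1].
\]
In particular $\Theta_P=\int\theta_P$, and the 2-form underlying $d\Theta_P$ is
$\int\om_P$. At a $\C$-point $s$, with $E_s=s^*T_{M_P/\X}$, this is the pairing
\[
\Gamma(\X,E_s)\otimes\Gamma(\X,E_s)\xrightarrow{\ \om_P\ }\Gamma(\X,K)
\xrightarrow{\ \int\ }\C[-1].
\]
Since $\om_P$ identifies $E_s$ with $E_s^\vee\otimes K$, the pairing is perfect
by Serre duality.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

Put $Z=\Sect(M_\cl/G)$ and $B=\Bun_G=\Sect(BG\times\X)$, and let $p:Z\to B$ be
the map that forgets the section. Its fiber over $P$ is $\Sect(M_P)$.

The $G$-equivariant vector bundles $\g\otimes\oo$ and $T_{M_\cl/\X}$ on $M_\cl$
pull back, along $\ev:Z\times\X\to M_\cl/G$, to vector bundles $\g_\cp$ and $E$.
The first is the adjoint bundle of the universal $G$-bundle $\cp$. The
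infinitesimal action and the form $\theta$ give maps
\begin{equation}\label{e:factor}
\g_\cp\xrightarrow{\ a\ }E\xrightarrow{\ \theta\ }K .
\end{equation}
By \eqref{e:theta}, their composite is the Higgs field $\mu(s)$ of the universal
section $s$. We define a section of $\LL_{Z/B}[-1]$ as follows.

Relative to $\X$, the tangent complex of $M_\cl/G$ is the cone of $a$, and that
of $BG\times\X$ is $\g[1]$. By \eqref{e:tangent}, the fiber sequence
$p^*\TT_B[-1]\to\TT_{Z/B}\to\TT_Z$ is therefore
\[
q_*\g_\cp\xrightarrow{\ q_*a\ }q_*E\longrightarrow\TT_Z .
\]
(A different choice of sign in this identification would only replace $\Theta$
by $-\Theta$ below.) Let
\[
\Theta=\tint\circ\, q_*\theta:\ \ \TT_{Z/B}=q_*E\longrightarrow\oo_Z[-1],
\]
and let $(f,h)$ be the pair that corresponds to $\Theta$ under \eqref{e:fib}.

The map $f$ is defined by the image of $\Theta$ in $p^*\LL_B$, which is
\begin{equation}\label{e:key}
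\Theta\circ q_*a\ =\ \tint\circ\, q_*(\theta\circ a)\ =\ \tint\circ\, q_*\mu(s):
\ \ p^*\TT_B[-1]\longrightarrow\oo_Z[-1].
\end{equation}
The last expression is the covector that Serre duality assigns to the Higgs
field $\mu(s)$. Thus $f=\mus$, and $h$ is a nullhomotopy of $\mus^*\la$.

The group $\Gm$ acts on $M_\cl/G$ over $BG\times\X$, hence on $Z$ over $B$. The
maps \eqref{e:factor} are pulled back from $\Gm$-equivariant maps of vector
bundles on $M_\cl/G$, provided that $K$ is replaced by $K\otimes\C(\ell)$. So
$\Theta$ has weight $\ell$, and \eqref{e:key} is an identification of sections
of weight $\ell$. Hence $h$ has weight $\ell$, which proves part (i) of Theorem
\ref{t:main}.

By base change, the restriction of $\Theta$ to the fiber $\Sect(M_P)$ is
$\Theta_P$. Part (ii) now follows from Lemma \ref{l:serre} and Proposition
\ref{p:crit}.

Finally, let $S\to Z$ be a map from a non-derived affine scheme. The ordinary
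1-form $\mus^*\la$ on $S$ is the class of the derived one in
$H^0(S,\LL_S)=\Omega^1(S)$. This class is zero by (i), and so is its
differential $\mus^*\om$. On $T^*\Bun_G^{reg}$, the form $\la$ induces the usual
Liouville form, whose differential is the usual symplectic form. This gives
(iii) and completes the proof.\qed

\section{Additional comments}\label{s:comments}

\subsection{Comparison with the proof of Ginzburg and Rozenblyum}
The argument of \cite{GR} has four parts:
\begin{enumerate}
\item a formalism of twisted relative closed forms, with base change;
\item twisted AKSZ theorems for symplectic and for Lagrangian structures;
\item the 1-shifted symplectic structure on $\g^*/G$ and the Lagrangian
structure on $M/G\to\g^*/G$, taken $\Gm$-equivariantly;
\item a comparison of the resulting form on the stack of Higgs bundles with the
canonical form on $T^*\Bun_G$.
\end{enumerate}
Here (4) does not arise, because we start from $\la$, and (3) is replaced by
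\eqref{e:theta}. Of (1) and (2) there remains only Lemma \ref{l:serre}, which
concerns two ordinary differential forms on a smooth bundle over $\X$. No closed
form has to be constructed, since all closure data are supplied by $d$. The form
$i_{\eu}\om_M$ does appear in \cite[\S5.1]{GR}, in an infinite dimensional
generating function suggested by Gaiotto.

We have not reproved the general twisted AKSZ theorem of \cite{GR}, which applies
to arbitrary shifted symplectic targets. Nor have we compared $dh$ with the
nullhomotopy constructed there.

\subsection{Relation to exact symplectic fibrations}
The use of exactness, and of the projection to $\Bun_G$, is common to this note
and \cite{KKPS}. There one passes from an exact twisted symplectic structure on
$M/(G\times\Gm)$, relative to $B(G\times\Gm)$, to an exact relative
$(-1)$-shifted symplectic structure on $Z\to\Bun_G$. To deduce Theorem
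\ref{t:main} in that way, one needs an exact and relative version of the twisted
AKSZ theorem, cf.\ \cite{CS}. One also needs Park's correspondence between exact
symplectic fibrations and exact Lagrangians \cite[\S3.1]{Pa}, and an
identification of the abstract moment map with \eqref{e:mu}. Proposition
\ref{p:crit} is a fiberwise variant of one direction of Park's correspondence,
see also \cite[Lemma 1.9]{PY}, and we claim no novelty for its statement.

The simplification is that the relative symplectic structure is never needed.
We write down $\Theta$ as a map of perfect complexes, we read off the moment map
in the single line \eqref{e:key}, and we differentiate $\Theta$ only after the
bundle $P$ has been fixed. No de Rham complex relative to $\Bun_G$ or to $BG$
enters our argument.

\subsection{The linear case}
If $M$ is a symplectic representation and $\ell=2$, then
$\theta_m=\frac12\om_M(m,-)$. In this case \eqref{e:idea} is the computation made
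by Hitchin \cite[\S3]{Hi} with Dolbeault forms, and by Branco \cite[\S4]{Br} with
\v{C}ech cocycles. The observation that $\la$ itself must vanish, and not only
$d\la$, is Hitchin's \cite[\S2]{Hi}.

\subsection{Higher dimensions}
Let $X$ be a smooth projective variety of dimension $n$, and let $\cl$ be an
$\ell$-th root of $K_X$. The trace map now takes values in $\C[-n]$, so $\Theta$
is a section of $\LL_{Z/B}[-n]$. Theorem \ref{t:cot} is proved in \cite{Ca2} for
all shifted cotangent stacks, and the rest of \S\S\ref{s:cot}--\ref{s:proof} is
unchanged except for the shifts. One obtains a Lagrangian structure of weight
$\ell$ on
\[
\Sect_X(M_\cl/G)\longrightarrow T^*[1-n]\Bun_G(X),
\]
cf.\ \cite[Corollary 4.2]{GR}. The reductivity of $G$ was not used either: any
linear algebraic group will do.

\end{document}
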